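# The outer derivation of a Poisson manifold from the Leibniz rule.

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of the theorem of Brylinski and Zuckerman [**BZ**, Theorem 2]. It says that a smooth or complex Poisson manifold $(M,\pi)$ carries a canonical section of the sheaf of Poisson vector fields modulo locally hamiltonian ones, represented locally by $D\pi$ for every Koszul operator $D$ of square $0$. From the definition of such an operator we keep only the equation $D^2=0$ and the rule for $D(fu)$, where $f$ is a function. These make $D$ a cocycle on the Lie algebra of vector fields, and the theorem follows by using the cocycle identity twice. The only result quoted in the proof is the Poincaré lemma for $1$-forms.

The vector field $D\pi$ goes back to Koszul [**K**], and Weinstein [**W**] constructed it from a volume form, independently of [**BZ**]. The closest treatment we know is that of Farinati and Jancsa [**FJ**], which builds on Huebschmann [**H**] and Xu [**X**]. The earlier arguments are already brief once the theory of Koszul operators is granted, and none of our individual formulas is new. The simplification is that this theory can be left out. We need no connection, curvature or volume form, no identity for the Schouten bracket of bivectors, and no multivector of degree above $2$. A precise comparison follows the theorem.

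## 1. Poisson vector fields and divergences.

The smooth and holomorphic cases are treated together. We write $\mathcal O$ and $T$ for the sheaves of functions and of vector fields in the chosen category. Interior products are normalized by $i(\alpha)(X\wedge Y)=\alpha(X)Y-\alpha(Y)X$.

Put $X_f=i(df)\pi$ and $\{f,g\}=X_f(g)$. The Jacobi identity reads
$$[X_f,X_g]=X_{\{f,g\}}.$$
A vector field $v$ is *Poisson* if $\mathcal L_v\pi=0$, or equivalently if
$$v(\{f,g\})=\{v(f),g\}+\{f,v(g)\}$$
for all local functions $f,g$. These fields form a sheaf $\underline{Der}$. Those which are locally of the form $X_h$ form a subsheaf $\underline{Ham}$.

A *Koszul operator* is an operator $D$ of degree $-1$ on the sheaf of multivector fields which is related to the Schouten bracket by
$$[u,w]=(-1)^p\big(D(u\wedge w)-Du\wedge w-(-1)^p\,u\wedge Dw\big),\qquad p=\deg u.\tag{1}$$
The Schouten bracket of a function $f$ with $u$ is $-i(df)u$. So the case $p=0$ of (1) is the Leibniz rule
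$$D(fu)=f\,Du-i(df)u.\tag{2}$$
This is the only case we shall use.

By a *divergence* over an open set we mean a pair of sheaf maps
$$\wedge^2T\xrightarrow{\ D\ }T\xrightarrow{\ D\ }\mathcal O,$$
linear over the constants, which satisfy (2) and have composite $0$. In particular, every Koszul operator of square $0$ restricts to a divergence.

Every chart $(x_1,\dots,x_n)$ also carries one. Let $\partial_k$ differentiate the coefficients of a multivector field with respect to $x_k$, put $i_k=i(dx_k)$, and set
$$D_0=-\sum_k i_k\,\partial_k .$$
On vector fields this is minus the usual divergence. The product rule gives (2). We have $D_0^2=\sum_{j,k}i_ji_k\,\partial_j\partial_k=0$, because the $i_k$ anticommute and the $\partial_k$ commute.

## 2. The cocycle identity and the outer vector field.

Let $D$ be a divergence and $u$ a bivector field. Applying $D$ to (2), and then using (2) for the vector field $Du$, we find
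$$0=D(f\,Du)-D(i(df)u)=-(Du)(f)-D(i(df)u).$$
For $u=X\wedge Y$ this says that
$$\begin{aligned}
\big(D(X\wedge Y)\big)(f)&=D\big(Y(f)X-X(f)Y\big)\\
&=Y(f)\,DX-X(Y(f))-X(f)\,DY+Y(X(f)).
\end{aligned}$$
In other words $D(X\wedge Y)=(DX)Y-(DY)X-[X,Y]$. Apply $D$ once more and use (2). The two products $(DX)(DY)$ cancel, leaving
$$0=-Y(DX)+X(DY)-D[X,Y].$$
We have proved

**Lemma 1.** *Every divergence satisfies*
$$(Du)(f)=-D(i(df)u),\tag{3}$$
$$D[X,Y]=X(DY)-Y(DX)\tag{4}$$
*for all functions $f$, vector fields $X,Y$ and bivector fields $u$.*

Now put $v=D\pi$, so that $v(f)=-DX_f$ by (3).

First, evaluate (4) on two hamiltonian vector fields:
$$v(\{f,g\})=-D[X_f,X_g]=X_f(v(g))-X_g(v(f))=\{f,v(g)\}+\{v(f),g\}.$$
Thus $D\pi$ is Poisson.

Next, let $D'$ be a second divergence, and put $\alpha(X)=D'X-DX$. By (2) the map $\alpha$ is $\mathcal O$-linear, so it is a $1$-form. Subtracting (4) for $D$ from (4) for $D'$ gives
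$$d\alpha(X,Y)=X(\alpha(Y))-Y(\alpha(X))-\alpha([X,Y])=0.$$
By the smooth or holomorphic Poincaré lemma, $\alpha=dh$ near each point. There (3) gives
$$(D'\pi-D\pi)(f)=-\alpha(X_f)=-\{f,h\}=X_h(f).$$
Thus $D'\pi-D\pi$ is locally hamiltonian.

The fields $D\pi$ therefore define local sections of $\underline{Der}/\underline{Ham}$ which agree on overlaps. Their domains cover $M$, since every chart carries a divergence. Gluing them, we obtain

**Theorem 1.** (Brylinski–Zuckerman) *Let $(M,\pi)$ be a smooth or complex Poisson manifold. There is a unique global section $\xi$ of $\underline{Der}/\underline{Ham}$ which is represented by $D\pi$ over the domain of each divergence $D$. In particular, $\xi$ is locally equal to $D\pi$ for every Koszul operator $D$ of square $0$.*

No choice enters this characterization, so $\xi$ is preserved by Poisson isomorphisms.

Koszul operators alone already determine $\xi$, because $D_0$, taken in all degrees, is one. The proof did not need this standard fact, but it is quickly checked. By the product rule, the right side of (1) for $D_0$ equals
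$$-\sum_k\big(\partial_ku\wedge i_kw+(-1)^p\,i_ku\wedge\partial_kw\big).$$
This expression is graded skew-symmetric for the degrees shifted by $1$, and is a derivation of degree $p-1$ in $w$. It takes the values $X(f)$ on $(X,f)$ and $[X,Y]$ on $(X,Y)$. These properties characterize the Schouten bracket.

We now compare the proof with the two earlier routes.

(a) Koszul's route is followed in [**BZ**] and in [**FJ**, §3]. One constructs an operator in all degrees and proves that it satisfies (1). One then uses (1) in degrees up to $4$ to pass from $[\pi,\pi]=0$ to $[D\pi,\pi]=0$. Two operators are compared by classifying all of them, either by connections on the canonical bundle ([**K**], [**X**, §§3–4]) or by their restrictions to vector fields ([**H**, Theorem 1], [**FJ**, §1.4]). None of these three steps is needed above. The passage from $D(X\wedge Y)$ to (4) is the computation in [**FJ**, §1.4]. There the formula for $D(X\wedge Y)$ is taken from (1), while here it follows from (2) and $D^2=0$. This is why the product rule and the symmetry of second derivatives suffice for local existence.

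(b) Weinstein's route starts from a volume form. Evaluating (4) on hamiltonian fields is the usual argument in that setting (see [**KM**, §1.3] for a graded version), and we do not claim to shorten it for volume forms alone. To reach Theorem 1 this way, one must also show that every Koszul operator of square $0$ comes locally from a volume form, and identify $D\pi$ with Weinstein's field. Lemma 1 and the second use of (4) replace that detour.

Weinstein's description is easily recovered. Write a volume form locally as $\nu=\pm e^h\,dx_1\wedge\dots\wedge dx_n$. Then $\mathcal L_X\nu=(-D_0X+X(h))\,\nu$. For $X=X_f$, the factor in front of $\nu$ is $(D_0\pi-X_h)(f)$, by (3). This gives

**Proposition 1.** ([**W**], [**BZ**, Proposition 4]) *For any local volume form $\nu$, the equation $\mathcal L_{X_f}\nu=v(f)\,\nu$ defines a Poisson vector field $v$ which represents $\xi$.*

## 3. The regular set and the singularity class.

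We finish by deducing the other construction announced in [**BZ**]. Nothing in this section was used above.

Let $U$ be the set of points near which $\pi$ has constant rank, and put $S=M\setminus U$. The set $U$ is open, and it is dense because the rank is bounded and lower semicontinuous. The Darboux theorem, in either category [**LPV**, §1.3], says that each point of $U$ lies in a chart where $\pi$ has constant coefficients. In such a chart $D_0\pi=0$, and so we get

**Corollary.** *The section $\xi$ vanishes over $U$.*

Let $\mathcal C$ be the sheaf of Casimir functions, so that $F=\mathcal O/\mathcal C$ is identified with $\underline{Ham}$. Let $j:U\to M$ be the inclusion. A vector field which vanishes on a dense set is zero, so the local cohomology sheaves of $F$ in low degrees are
$$\mathcal H^0_S(F)=0,\qquad \mathcal H^1_S(F)=j_*j^{-1}F/F.$$
The spectral sequence $H^p(M,\mathcal H^q_S(F))\Rightarrow H^{p+q}_S(M,F)$ of [**G**, §1] then gives
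$$H^1_S(M,F)=H^0(M,\,j_*j^{-1}F/F).$$
Under this identification the boundary map $\partial:H^0(U,F)\to H^1_S(M,F)$ is induced by the quotient map.

By the Corollary, each local representative of $\xi$ is locally hamiltonian away from $S$, so it defines a local section of $j_*j^{-1}F$. Two representatives differ by a section of $F$, so their images in the quotient glue. We arrive at

**Proposition 2.** ([**BZ**, Proposition 7]) *The section $\xi$ determines a canonical class in $H^1_S(M,\mathcal O/\mathcal C)$. If $\xi$ has a global representative $v$, for instance one coming from a volume form, this class is $\partial(v|_U)$.*

To see that these objects can be nonzero, take the example $\pi=x\,\partial_x\wedge\partial_y$ on $\mathbb C^2$ from [**BZ**]. Here $S$ is the line $x=0$, and with our conventions $D_0\pi=-\partial_y$. Every hamiltonian field vanishes along $S$, so the germ of $\xi$ is nonzero at each point of $S$. Away from $S$ we have $D_0\pi=X_{-\log x}$, and the class in Proposition 2 is that of $-\log x$.
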